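\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, array, tabularx, tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TS}{\mathcal{TS}}
\newcommand{\ddim}{\underline{\dim}\,}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
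\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\md}{mod}

\begin{document}
\title[Total stability beyond Dynkin quivers]{Total stability beyond Dynkin quivers:\\ classification and universality for string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reineke's conjecture, in the form proved by Chang, Qiu and Zhang, says that a Dynkin quiver has a central charge making all indecomposables stable. We study the same problem for algebras with relations. We prove that a special biserial algebra has a totally stable stability function in Rudakov's sense if and only if it is representation-directed. For central charges the answer is entirely different. Up to homotopy, every finite simplicial complex is the space of totally stable central charges of a representation-directed string algebra, and deciding whether this space is nonempty is complete for the existential theory of the reals. We also give a representation-directed tree algebra with eleven vertices and no totally stable central charge.
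\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Motivation and context}
A stability function on the modules over a finite dimensional algebra $A$ is \emph{totally stable} when all indecomposable modules are stable. In that case Harder--Narasimhan filtrations recover Krull--Schmidt decompositions, so that one ordering controls the whole module category. There are two standard kinds of stability function. Rudakov's \cite{Rudakov} are only required to have the see-saw property. The more special ones, used in geometric invariant theory and by Bridgeland \cite{Bridgeland}, are the slopes of \emph{central charges}, that is, quotients of two linear functions of the dimension vector. We write $\TS(A)$ for the space of totally stable central charges.

The subject starts with Reineke's conjecture \cite[Conjecture~7.1]{Reineke} that every Dynkin quiver has a totally stable slope function. It holds in type $\mathbb{A}$ \cite{AI,HH,BGMS,Kinser}. In its original form, where the denominator is the total dimension, it fails for some orientations in types $\mathbb{D}$ and $\mathbb{E}$ \cite{DGK,Marczinzik}. For arbitrary central charges it was proved by Chang, Qiu and Zhang \cite{CQZ}, using the polygon models of \cite{QZ}. Diaz, Gilbert and Kinser \cite{DGK} showed that a Rudakov stability function on a Dynkin quiver can be tested for total stability on the almost split sequences with indecomposable middle term. The spaces which occur are well behaved. Kinser's description \cite{Kinser} shows that $\TS(A)$ is contractible in type $\mathbb{A}$, and the corresponding space for the derived category of any Dynkin quiver was recently proved to be contractible \cite{FHQWZZ}.

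For triangulated categories, total stability is essentially confined to Dynkin type \cite{KOT,Qiu}. For module categories it is not, and so the following question remains: \emph{which algebras admit total stability, and does the answer depend on the kind of stability function?} There is one evident necessary condition. Slopes must increase along nonzero non-isomorphisms between indecomposables, so $A$ must be \emph{representation-directed}. This condition produces a chain of split torsion pairs, which is enough for the weak stability conditions of \cite[\S3.2]{TT}. However, even a maximal chain of torsion classes need not come from a stability function \cite{LQ}. The natural extension of Reineke's conjecture would say that directedness is nevertheless sufficient.

\subsection{Results}
We answer the question for string algebras, in both senses. For Rudakov's stability functions, the extension of Reineke's conjecture is true.

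\begin{theorem}\label{thm:classification}
A special biserial algebra has a totally stable stability function if and only if it is representation-directed.
\end{theorem}

For central charges it is false, and the failure is as strong as possible. Recall that a decision problem is \emph{$\exists\RR$-complete} if it is polynomial-time equivalent to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. Such problems are NP-hard.

\begin{theorem}\label{thm:universality}
Let $\mathcal{D}$ be the class of representation-directed string algebras $A$ with $\rad^3A=0$.
\begin{enumerate}
\item For any $f_1,\dots,f_m\in\QQ[x_1,\dots,x_n]$ there is $A\in\mathcal{D}$ such that $\TS(A)$ is homotopy equivalent to
\[
\{x\in(0,1)^n \mid f_1(x)>0,\ \dots,\ f_m(x)>0\}.
\]
In particular, $\TS(A)$ can be empty, and it can have the homotopy type of any finite simplicial complex.
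\item Deciding whether $\TS(A)\neq\varnothing$, for $A\in\mathcal{D}$ given by its quiver and relations, is $\exists\RR$-complete.
\end{enumerate}
\end{theorem}

The table compares these theorems with the Dynkin case. In particular, the two kinds of total stability exist for different classes of algebras, a difference that Dynkin quivers do not detect.

\begin{center}
{\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{0.92\textwidth}{|>{\centering\arraybackslash}X|>{\centering\arraybackslash}X|>{\centering\arraybackslash}X|}
\hline
Algebras & Totally stable stability function & Totally stable central charge\\
\hline\hline
Dynkin path algebras & always exists \cite{CQZ} & always exists \cite{CQZ}\\
\hline
Directed string algebras & always exists & existence is $\exists\RR$-complete\\
\hline
Non-directed algebras & never exists & never exists\\
\hline
\end{tabularx}}
\end{center}

The construction also rules out a classification by finitely many forbidden quotients, and shows that totally stable central charges can be forced to be enormous.

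\begin{corollary}\label{cor:consequences}
Let $n\geq 2$.
\begin{enumerate}
\item There is $A\in\mathcal{D}$ with $\TS(A)=\varnothing$ such that $\TS(A')\neq\varnothing$ for every quotient algebra $A'$ of $A$ with fewer than $n$ simple modules.
\item There is $A\in\mathcal{D}$ with $O(n)$ simple modules and $\TS(A)\neq\varnothing$ such that every integral point of $\TS(A)$ has a coordinate whose absolute value $h$ satisfies $2h^3>2^{2^{n-1}}$.
\end{enumerate}
\end{corollary}

The quivers in Theorem \ref{thm:universality} have many unoriented cycles. Our last result shows that assuming simple connectedness does not restore existence.

\begin{theorem}\label{thm:tree}
There is a representation-directed algebra $A$ whose quiver is a tree with eleven vertices and for which $\TS(A)=\varnothing$.
\end{theorem}

We first use the type $\mathbb{A}$ case of \cite{DGK} to reduce total stability for a string algebra to two inequalities per arrow (\S\ref{sec:criterion}). Theorem \ref{thm:classification} then becomes a linear program, and we show in \S\ref{sec:classification} that a certificate of its infeasibility would produce arbitrarily long strings. The heart of Theorem \ref{thm:universality} is an algebra with twelve vertices which imposes exactly one quartic inequality on six real numbers (\S\ref{sec:block}). In \S\ref{sec:universality} we derive all polynomial inequalities from this one, in the spirit of Mn\"ev's universality theorem \cite{Mnev,Shor}. Theorem \ref{thm:tree} is proved independently in \S\ref{sec:tree}.

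\begin{remark}
Two questions are left open. We do not know whether Theorem \ref{thm:classification} holds without the assumption that the algebra is special biserial. Also, the algebras in Theorem \ref{thm:universality} are not gentle, and we do not know whether every representation-directed gentle algebra has a totally stable central charge.
\end{remark}

\section{Background and notation}\label{sec:background}

\subsection{Modules and strings}
Throughout, $\Bbbk$ is an algebraically closed field and $A=\Bbbk Q/I$ with $Q$ a finite quiver and $I$ admissible. Modules are finite dimensional and are identified with representations. Paths are read from left to right, and $S_i$ is the simple module at a vertex $i$. We refer to \cite{ASS} for Auslander--Reiten theory.

The algebra $A$ is \emph{representation-directed} if there is no cycle of nonzero non-isomorphisms between indecomposable modules. Such an algebra is representation-finite \cite[\S2.4]{Ringel}, and its quiver has no oriented cycles.

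The algebra $A$ is \emph{special biserial} if at most two arrows start and at most two arrows end at each vertex, and for each arrow $a$ there is at most one arrow $b$ with $ab\notin I$ and at most one arrow $c$ with $ca\notin I$. It is a \emph{string algebra} if in addition $I$ is generated by paths.

Let $A$ be a string algebra. A \emph{string} is a reduced walk in $Q$ which does not traverse a path of $I$ in either direction. A string $\sigma$ defines an indecomposable module $M(\sigma)$ with one basis vector for each vertex visited. If $p\notin I$ is a path, then $M(p)$ is uniserial. Its quotients correspond to the initial subpaths of $p$, and its submodules to the terminal subpaths. If $\sigma'a\sigma''$ is a string and $a$ is an arrow, there is an exact sequence
\begin{equation}\label{eq:stringses}
0\to M(\sigma'')\to M(\sigma'a\sigma'')\to M(\sigma')\to 0.
\end{equation}
We use the following results of Butler and Ringel \cite{BR}. The algebra $A$ is representation-finite if and only if it has no \emph{band}, that is, no closed walk of positive length all of whose powers are strings. In that case every indecomposable is a string module, and every arrow of the Auslander--Reiten quiver is represented by one of the two maps in some sequence \eqref{eq:stringses}.

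\subsection{Stability}
We use the conventions of \cite{BST,DGK}.

\begin{definition}
A \emph{stability function} on $A$ is a map $\mu$ from isomorphism classes of nonzero modules to a totally ordered set, with the following \emph{see-saw property}. For each exact sequence $0\to L\to M\to N\to 0$ of nonzero modules, the sequence $\mu(L),\mu(M),\mu(N)$ is strictly increasing, strictly decreasing, or constant. A module $M$ is \emph{stable} if $\mu(L)<\mu(M)$ for all submodules $0\neq L\subsetneq M$. We call $\mu$ \emph{totally stable} if all indecomposables are stable.

A \emph{central charge} is a pair $Z=(w,r)\in\RR^{Q_0}\times\RR_{>0}^{Q_0}$, regarded as two linear functions of dimension vectors. It defines the stability function $\mu(M)=w(M)/r(M)$. The subspace of those $Z$ for which $\mu$ is totally stable is denoted $\TS(A)$.
\end{definition}

We call $\mu(M)$ the \emph{slope} of $M$. The slope of a filtered module lies between the least and the greatest slope of the factors.

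\begin{lemma}\label{lem:monotone}
A stability function $\mu$ is totally stable if and only if $\mu(X)<\mu(Y)$ for each nonzero non-isomorphism $X\to Y$ between indecomposables. If such a $\mu$ exists, then $A$ is representation-directed.
\end{lemma}
\begin{proof}
If $X$ and $Y$ are stable and $N$ is the image of the map, then $\mu(X)\leq\mu(N)\leq\mu(Y)$, and both are equalities only for an isomorphism. Conversely, suppose the inequalities hold and $0\ne L\subsetneq Y$ with $Y$ indecomposable. Each indecomposable summand of $L$ has slope less than $\mu(Y)$, hence so does $L$.
\end{proof}

\subsection{Stability and strings}\label{sec:criterion}

\begin{notation}
Let $a\colon i\to j$ be an arrow of a string algebra. Put $U_a=M(p)$, where $p$ is the longest path outside $I$ which starts at $i$ and does not begin with $a$. Put $V_a=M(q)$, where $q$ is the longest path outside $I$ which ends at $j$ and does not end with $a$. These paths may be trivial.
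\end{notation}

By \eqref{eq:stringses} there is an exact sequence $0\to V_a\to M(p^{-1}aq^{-1})\to U_a\to 0$. For a quiver of type $\mathbb{A}$, these are exactly the almost split sequences with indecomposable middle term \cite{BR}. So the main theorem of \cite{DGK} says that \emph{a stability function on a quiver of type $\mathbb{A}$ is totally stable if and only if $\mu(V_a)<\mu(U_a)$ for all arrows $a$}. We transfer this to string algebras by unfolding each string into a quiver of type $\mathbb{A}$. A similar reduction to thin modules is used in \cite{STTVW}.

\begin{proposition}\label{prop:criterion}
A stability function $\mu$ on a string algebra is totally stable if and only if, for every arrow $a\colon i\to j$,
\begin{equation}\label{eq:criterion}
\mu(S_j)<\mu(S_i)\qquad\text{and}\qquad \mu(V_a)<\mu(U_a).
\end{equation}
\end{proposition}
\begin{proof}
Both inequalities compare the end terms of a sequence \eqref{eq:stringses}, so they are necessary.

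Assume they hold. By the first inequality, the slopes of the composition factors of a module $M(p)$, with $p$ a path, decrease from top to socle. So its nonzero quotients have slope at least $\mu(M(p))$, and its nonzero submodules have slope at most $\mu(M(p))$.

Regard a string $\sigma$ as a morphism $\Gamma\to Q$ from a quiver $\Gamma$ of type $\mathbb{A}$. Taking direct sums over the fibers gives a faithful exact functor $F\colon\rep\Gamma\to\md A$, so $\mu\circ F$ is a stability function on $\Gamma$. Let $b$ be an arrow of $\Gamma$ lying over $a$. As $\sigma$ is reduced and avoids $I$, the module $FU_b$ is a quotient of $U_a$, and $FV_b$ is a submodule of $V_a$. Therefore
\[
\mu(FV_b)\leq\mu(V_a)<\mu(U_a)\leq\mu(FU_b),
\]
and $\mu\circ F$ is totally stable by \cite{DGK}. It follows that slopes strictly increase along every sequence \eqref{eq:stringses}.

After inversion and rotation, a band would have the form $\sigma'a$ with $a$ an arrow. The string $\sigma'a\sigma'$ would then give $\mu(M(\sigma'))<\mu(M(\sigma'))$. So $A$ is representation-finite, and slopes increase along all arrows of its Auslander--Reiten quiver. Any nonzero non-isomorphism $X\to Y$ between indecomposables yields a path of positive length from $X$ to $Y$ in that quiver, so Lemma \ref{lem:monotone} applies.
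\end{proof}

\subsection{Forgetting coordinates}
We call a continuous map $\pi\colon Y\to X$ a \emph{collapse} if it has a continuous section $s$ such that $s\pi$ is homotopic to the identity through maps preserving each fiber of $\pi$. A collapse is a surjective homotopy equivalence. Compositions, finite products and pullbacks of collapses are collapses.

\begin{lemma}\label{lem:convex}
Let $Y\subseteq\RR^m\times\RR^l$ be open, and let $\pi$ be the projection to $\RR^m$. If the fibers of $\pi|_Y$ are convex, then $Y\to\pi(Y)$ is a collapse.
\end{lemma}
\begin{proof}
Since $Y$ is open, constant sections exist locally. A partition of unity combines them into a global section, and the straight-line homotopy to this section stays in the fibers.
\end{proof}

When we \emph{forget} some coordinates below, we always mean an application of this lemma.

\section{Proof of the classification theorem}\label{sec:classification}

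By Lemma \ref{lem:monotone}, we only need to construct a totally stable function when $A$ is representation-directed. We begin with a representation-directed string algebra. Number its indecomposables $X_1,\dots,X_N$ so that
\begin{equation}\label{eq:order}
\Hom(X_k,X_l)=0\qquad\text{for }k>l.
\end{equation}
Let $\mathcal{U}$ consist of the simple modules and the modules $U_a$. Let $\mathcal{V}$ consist of the simple modules and the modules $V_a$.

The next proof uses linear programming duality. This tool appears in Thomas's argument in \cite{Kinser} for type $\mathbb{A}$, and the dual system \eqref{eq:dual} is a one-sided version of the criterion of Li and Qu \cite[Theorem~1.1]{LQ}. The new step is to turn a dual solution into a string.

\begin{lemma}\label{lem:path}
There are linear forms $\theta_1,\dots,\theta_N$ on $\RR^{Q_0}$ such that
\begin{enumerate}
\item $\theta_k(S_i)<\theta_{k+1}(S_i)$ for all vertices $i$ and all $k<N$;
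\item $\theta_k(X_k)\geq0$ if $X_k\in\mathcal{V}$, and $\theta_k(X_k)\leq0$ if $X_k\in\mathcal{U}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not. By Motzkin's transposition theorem \cite[\S7.8]{Schrijver}, some nonnegative combination of these inequalities, involving at least one strict inequality, vanishes identically. In other words,
\[
\sum_{k=1}^{N-1}(\theta_{k+1}-\theta_k)(e_k)+\sum_{k=1}^N c_k\,\theta_k(X_k)=0\qquad\text{for all }\theta_1,\dots,\theta_N,
\]
where the vectors $e_k\in\RR_{\geq0}^{Q_0}$ are not all zero, $c_k>0$ only if $X_k\in\mathcal{V}$, and $c_k<0$ only if $X_k\in\mathcal{U}$. With $e_0=e_N=0$, this says
\begin{equation}\label{eq:dual}
e_k-e_{k-1}=c_k\,\ddim X_k\qquad(1\leq k\leq N).
\end{equation}
Call $X_k$ \emph{positive} or \emph{negative} according to the sign of $c_k$. Since all $e_k$ are nonnegative, reading \eqref{eq:dual} one coordinate at a time gives two rules:
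\begin{itemize}
\item each composition factor of a negative module occurs in an earlier positive module;
\item each composition factor of a positive module occurs in a later negative module.
\end{itemize}
Some $c_k$ is nonzero, so there is a negative module $U^0$. For $m\geq1$, choose inductively a positive module $V^m$ which is earlier than $U^{m-1}$ and has $\tp U^{m-1}$ as a composition factor. Then choose a negative module $U^m$ which is later than $V^m$ and has $\soc V^m$ as a composition factor. All these modules are given by paths, and \eqref{eq:order} gives
\begin{equation}\label{eq:homzero}
\Hom(U^{m-1},V^m)=0=\Hom(U^m,V^m).
\end{equation}
Let $p_m$ be the subpath of $V^m$ from $\tp U^{m-1}$ to $\soc V^m$, and let $q_m$ be the subpath of $U^m$ from $\tp U^m$ to $\soc V^m$. Then $M(p_m)$ is a submodule of $V^m$, and $M(q_m)$ is a quotient of $U^m$.

If $p_m$ or $q_m$ were trivial, then $\soc V^m$ would be a quotient of $U^{m-1}$ or of $U^m$, contradicting \eqref{eq:homzero}. So these paths are nontrivial, and $U^m$ and $V^m$ are not simple for $m\geq1$. By the definitions of $\mathcal{U}$ and $\mathcal{V}$, the path of $U^m$ is therefore the longest path outside $I$ with its first arrow. Likewise, the path of $V^m$ is the longest one with its last arrow.

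Suppose that $p_{m+1}$ and $q_m$ begin with the same arrow. Then $p_{m+1}$ is an initial subpath of the path of $U^m$. So $M(p_{m+1})$ is both a quotient of $U^m$ and a submodule of $V^{m+1}$, contradicting \eqref{eq:homzero}. In the same way, if $p_m$ and $q_m$ end with the same arrow, then $M(q_m)$ is both a quotient of $U^m$ and a submodule of $V^m$, again a contradiction. Hence
\[
p_1q_1^{-1}p_2q_2^{-1}\cdots p_mq_m^{-1}
\]
is a string for every $m$. This is impossible, because $A$ is representation-finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Continue to assume that $A$ is a representation-directed string algebra. Extend the forms of Lemma \ref{lem:path} to a piecewise linear family $(\theta_t)_{t\in\RR}$ such that each $t\mapsto\theta_t(S_i)$ is an increasing bijection of $\RR$. As in \cite{BST}, define $\mu(M)$ to be the unique $t$ with $\theta_t(M)=0$. For an exact sequence $0\to L\to M\to N\to0$ and $t=\mu(M)$ we have $\theta_t(L)=-\theta_t(N)$, which gives the see-saw property.

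By construction, $\mu(X_k)\leq k$ for $X_k\in\mathcal{V}$ and $\mu(X_k)\geq k$ for $X_k\in\mathcal{U}$. For an arrow $a\colon i\to j$, the sequences \eqref{eq:stringses} show that $S_j$ is earlier than $S_i$ and that $V_a$ is earlier than $U_a$. So \eqref{eq:criterion} holds, and $\mu$ is totally stable.

Now let $A$ be special biserial and representation-directed. Factoring out the socles of the non-uniserial indecomposable projective-injective modules gives a string algebra $\bar A$ with the same quiver, and all other indecomposable $A$-modules are $\bar A$-modules \cite{SW,WW}. The algebra $\bar A$ is representation-directed. The function $\mu$ just constructed for it is defined on all nonzero dimension vectors, so it is a stability function on $A$.

It remains to treat a non-uniserial indecomposable projective-injective $P$. Slopes of simples decrease along arrows, so every composition factor of $\rad P$ has slope less than $\mu(\tp P)$. Thus $\mu(\rad P)<\mu(P)$. The $\bar A$-module $\rad P$ has simple socle, so it is indecomposable and hence stable. As it contains every proper submodule of $P$, the module $P$ is stable.
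\end{proof}

\section{Algebras from systems of inequalities}\label{sec:block}

From now on we consider only central charges.

\begin{notation}
Let $\HH=\RR\times\RR_{>0}$. A vector $X=(w(X),r(X))\in\HH$ has \emph{slope} $\mu(X)=w(X)/r(X)$ and \emph{mass} $r(X)$. A central charge assigns a vector in $\HH$ to each vertex, and we use the same letter for the vertex and its vector. We write $X\prec Y$ for $\mu(X)<\mu(Y)$, and similarly $X\prec t$ and $t\prec X$ for $t\in\RR$.
\end{notation}

The inequality $X\prec Y$ prescribes the sign of $\det(X,Y)$. Since the determinant is alternating, an inequality between sums of vectors is affine in any one of the vectors when the others are fixed.

\subsection{The basic block}
Let $B$ be the algebra with quiver
\begin{equation}\label{eq:block}
\begin{tikzcd}[column sep=1.8em,row sep=1.8em]
 & & & z_6 \ar[dl]\ar[dr] & & & \\
z_5 & f\ar[l]\ar[r] & u_1\ar[d] & & v_1\ar[d]\ar[r] & z_3 & \\
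 & z_4\ar[r] & u_2\ar[dr] & & v_2\ar[dl]\ar[r] & e & z_2\ar[l]\\
 & & & z_1 & & &
\end{tikzcd}
\end{equation}
in which all paths of length at least two are zero, except for
\[
z_6\to u_1\to u_2,\qquad u_1\to u_2\to z_1,\qquad z_6\to v_1\to v_2,\qquad v_1\to v_2\to z_1.
\]
This is a string algebra with $\rad^3B=0$. We call $z_1,\dots,z_6$ its \emph{ports}. The odd ports are sinks and the even ports are sources.

\begin{proposition}\label{prop:block}
Let $Y$ be the space of pairs $(Z,t)\in\TS(B)\times\RR^6$ such that $t_1<\dots<t_6$ and
\begin{equation}\label{eq:ports}
t_i\prec z_i\ \text{ for odd }i,\qquad z_i\prec t_i\ \text{ for even }i.
\end{equation}
Then $(Z,t)\mapsto t$ is a collapse of $Y$ onto the set of increasing sequences satisfying
\begin{equation}\label{eq:quartic}
g_1\,g_3^2\,g_5>g_2\,g_4\,(g_1+g_2)(g_4+g_5),\qquad\text{where } g_i=t_{i+1}-t_i.
\end{equation}
\end{proposition}
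\begin{proof}
Put $u=u_1+u_2$ and $v=v_1+v_2$. The problem has a \emph{mirror symmetry}, which reverses all arrows and the order of $\RR$, and makes the exchanges
\[
z_i\leftrightarrow z_{7-i},\quad t_i\leftrightarrow t_{7-i},\quad u_1\leftrightarrow v_2,\quad u_2\leftrightarrow v_1,\quad e\leftrightarrow f,\quad u\leftrightarrow v.
\]
By Proposition \ref{prop:criterion}, $Z$ is totally stable if and only if slopes of vertices decrease along arrows, and the six inequalities below and their mirror images hold.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
\text{arrow }a & V_a\prec U_a & \text{arrow }a & V_a\prec U_a\\ \hline
z_2\to e & v_2+e\prec z_2 & v_1\to z_3 & z_3\prec v+z_1\\
v_2\to e & z_2+e\prec v_2+z_1 & v_1\to v_2 & v_2\prec v_1+z_3\\
v_2\to z_1 & u+z_1\prec v_2+e & u_2\to z_1 & v+z_1\prec u_2
\end{array}
\]
We forget the vectors in turn. At each step the conditions are affine in what is forgotten, so Lemma \ref{lem:convex} applies and we only need to determine when the fiber is nonempty.

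\smallskip
\noindent\emph{Step 1.} The conditions on $z_2$ are
\[
e\prec z_2,\qquad v_2+e\prec z_2\prec t_2,\qquad z_2+e\prec v_2+z_1.
\]
They imply $v_2+e\prec t_2$ and $e\prec v_2+z_1$. Given $e\prec v_2$, these two inequalities are also sufficient: take $z_2$ of small mass with slope between $\mu(v_2+e)$ and $t_2$.

\smallskip
\noindent\emph{Step 2.} The conditions on $e$ are now
\[
e\prec v_2,\qquad e\prec v_2+z_1,\qquad u+z_1\prec v_2+e\prec t_2.
\]
They imply $u+z_1\prec v_2$ and $u+z_1\prec t_2$. Conversely, given these, choose $\lambda$ with $\mu(u+z_1)<\lambda<\min(t_2,\mu(v_2))$. Take $e$ with $\mu(v_2+e)=\lambda$. As $r(e)\to0$ we have $\mu(e)\to-\infty$, so all the conditions can be met.

\smallskip
\noindent\emph{Step 3.} The conditions on $z_3$ are
\[
z_3\prec v_1,\qquad t_3\prec z_3\prec v+z_1,\qquad v_2\prec v_1+z_3.
\]
They imply $t_3\prec v+z_1$. Given $z_1\prec v_2\prec v_1$, this is sufficient: take $z_3$ of small mass with slope between $t_3$ and $\mu(v+z_1)$. The mirror images of Steps 1--3 forget $z_5$, $f$ and $z_4$.

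\smallskip
\noindent\emph{Step 4.} Use $u,u_2,v,v_2$ as coordinates in place of $u_1,u_2,v_1,v_2$. The conditions on $v_2$ say that $v_2$ and $v-v_2$ lie in $\HH$ and that
\[
z_1,\ u+z_1\ \prec\ v_2\ \prec\ v-v_2\ \prec\ z_6,\ u+z_6.
\]
Taking $v_2$ near $v/2$, we see that they can be met exactly when $z_1,u+z_1\prec v\prec z_6,u+z_6$. In the same way, forgetting $u_2$ leaves $z_1,v+z_1\prec u\prec z_6,v+z_6$.

\smallskip
\noindent\emph{Step 5.} Only $z_1,z_6,u,v$ remain. The conditions on $z_1$ are
\begin{equation}\label{eq:z1}
t_1\prec z_1,\qquad u+z_1\prec t_2,\qquad t_3\prec v+z_1\prec u,\qquad u+z_1\prec v,\qquad z_1\prec u,v.
\end{equation}
We claim that they can be met exactly when
\begin{equation}\label{eq:lower}
t_3\prec u,\qquad t_3\prec v,\qquad \frac{w(u)-t_2r(u)}{t_2-t_1}<\frac{w(v)-t_3r(v)}{t_3-t_1}.
\end{equation}
Write $\alpha$ and $\beta$ for the two numerators, and put $\ell(t)=t\,r(z_1)-w(z_1)$. The three conditions in \eqref{eq:z1} which involve the $t_i$ read
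\[
\ell(t_1)<0,\qquad \ell(t_2)>\alpha,\qquad \ell(t_3)<\beta.
\]
The first makes $\ell(t)/(t-t_1)$ increasing for $t>t_1$, so together they give the last inequality of \eqref{eq:lower}. The other two follow from $t_3\prec v+z_1\prec u,v$.

Conversely, assume \eqref{eq:lower}, so that $\beta>0$. Define $z_1\in\HH$ by $\ell(t_1)=-\varepsilon$ and $\ell(t_3)=\beta-\varepsilon$. For small $\varepsilon>0$ we have $\ell(t_2)>\alpha$. As $\varepsilon\to0$, we have $\mu(z_1)\to t_1$ and $\mu(v+z_1)\to t_3$. Hence all of \eqref{eq:z1} holds for small $\varepsilon$, proving the claim. The mirror image of this step forgets $z_6$.

\smallskip
\noindent\emph{Step 6.} We are left with \eqref{eq:lower} and its mirror image, which are linear in $(u,v)$. They say that $\mu(u),\mu(v)\in(t_3,t_4)$ and
\[
\frac{(\mu(u)-t_2)(t_3-t_1)}{(\mu(v)-t_3)(t_2-t_1)}<\frac{r(v)}{r(u)}<\frac{(t_4-\mu(u))(t_6-t_5)}{(t_5-\mu(v))(t_6-t_4)}.
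\]
Both bounds become weaker as $\mu(u)$ decreases and $\mu(v)$ increases. So there is a solution exactly when the left bound is less than the right bound at $\mu(u)=t_3$, $\mu(v)=t_4$. This is \eqref{eq:quartic}.
\end{proof}

\subsection{Connecting blocks}

\begin{definition}
A \emph{system} $\Sigma$ is a finite poset $T$ together with a finite list of chains $p_1<\dots<p_6$ in $T$. A \emph{realization} is a strictly order-preserving map $t\colon T\to\RR$ such that $(t_{p_1},\dots,t_{p_6})$ satisfies \eqref{eq:quartic} for each listed chain. The space of realizations is denoted $R(\Sigma)$.
\end{definition}

We build an algebra $A(\Sigma)$ as follows. Take a copy of $B$, called a \emph{block}, for each listed chain. Take a vertex $\ell_{pq}$ for each cover relation $p<q$ in $T$, and a vertex $p$ for each $p\in T$. We say that the port $z_i$ of the block of $p_1<\dots<p_6$ \emph{belongs to} $p_i$. To each vertex $p$ attach two trees with root $p$, in each of which every vertex has at most two children.
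\begin{itemize}
\item In the \emph{lower tree}, arrows point away from $p$. Its leaves include the even ports belonging to $p$ and the vertices $\ell_{qp}$.
\item In the \emph{upper tree}, arrows point towards $p$. Its leaves include the odd ports belonging to $p$ and the vertices $\ell_{pq}$.
\end{itemize}
All other vertices of these trees are new, and we call them \emph{auxiliary}. The relations are those of the blocks, together with all paths of length two containing a tree arrow. The result is a string algebra with $\rad^3=0$. The shapes of the trees will not matter, and they can be chosen with size linear in the number of prescribed leaves.

\begin{proposition}\label{prop:glue}
The map $Z\mapsto(\mu(p))_{p\in T}$ is a collapse of $\TS(A(\Sigma))$ onto $R(\Sigma)$.
\end{proposition}
\begin{proof}
For an arrow $a$ in a block, $U_a$ and $V_a$ are the same as they are in $B$. For an arrow $a\colon x\to y$ in a lower tree, no other arrow ends at $y$. So $V_a=S_y$, while $U_a$ has composition factors $x$ and the other child of $x$, if there is one. Upper trees are dual. By Proposition \ref{prop:criterion}, $Z$ is totally stable if and only if:
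\begin{enumerate}
\item[(a)] it is totally stable on each block;
\item[(b)] slopes of vertices decrease along tree arrows;
\item[(c)] whenever $y,y'$ are distinct children of $x$, we have $y\prec x+y'$ in a lower tree and $x+y'\prec y$ in an upper tree.
\end{enumerate}
Use slopes and masses as coordinates. For fixed slopes, (c) is linear in the masses. Given (b), it holds as soon as $r(x)$ is large compared with the masses of the children of $x$. Choosing masses from the leaves towards the roots, we see that forgetting the masses of the roots and auxiliary vertices simply removes (c).

Next forget the slopes of the auxiliary vertices and both coordinates of each $\ell_{pq}$. What remains of (b) is that $t_p=\mu(p)$ is strictly order-preserving, and that \eqref{eq:ports} holds for each block with respect to $t_{p_1},\dots,t_{p_6}$. Distinct blocks have no common vertex, so we finish by applying Proposition \ref{prop:block} to each block.
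\end{proof}

It is essential that the next statement holds even when $R(\Sigma)$ is empty.

\begin{proposition}\label{prop:directed}
The algebra $A(\Sigma)$ is representation-directed.
\end{proposition}
\begin{proof}
Let $C$ be the radical square zero algebra whose quiver is the union of all the trees. Call $C$ and the blocks the \emph{pieces}. They are quotients of $A(\Sigma)$. A walk can pass between a block arrow and a tree arrow only at a port, and then it traverses a relation. So every string lies in one piece.

Choose any strictly order-preserving $t\colon T\to\RR$. Since \eqref{eq:quartic} holds when $g_3$ is large, there is a point $(Z',t')$ in the space $Y$ of Proposition \ref{prop:block}. Let $\mu'$ be the slope function of $Z'$. For each block, choose an increasing bijection $\varphi\colon\RR\to\RR$ with $\varphi(t_i')=t_{p_i}$ for all $i$, and put $\nu=\varphi\circ\mu'$ on its modules. This is a totally stable stability function on the block, and its values on the ports satisfy \eqref{eq:ports} with respect to the $t_{p_i}$.

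As in the proof of Proposition \ref{prop:glue}, there is a central charge on $C$ satisfying (b) and (c) whose slopes at the ports are these values. It is totally stable on $C$, and we let $\nu$ be its slope function on $C$-modules.

No piece has a band, so neither does $A(\Sigma)$. Thus every indecomposable is a module over a piece, and $\nu$ is a well-defined function on indecomposables. Let $X\to Y$ be a nonzero non-isomorphism between indecomposables. If $X$ and $Y$ lie in a common piece, then $\nu(X)<\nu(Y)$ by Lemma \ref{lem:monotone}. Otherwise the image is a module over two different pieces, so it is semisimple and supported on ports. A simple summand $S$ of the image is then a proper quotient of $X$ and a proper submodule of $Y$, and $\nu(X)<\nu(S)<\nu(Y)$. So there are no cycles.
\end{proof}

\begin{example}\label{ex:seven}
Let $T=\{1<\dots<7\}$, with listed chains $1<\dots<6$ and $2<\dots<7$. Put $g_i=t_{i+1}-t_i$. For the first chain, \eqref{eq:quartic} implies $g_3^2/g_2>g_4^2/g_5$. For the second, it implies $g_4^2/g_5>g_3^2/g_2$. So $R(\Sigma)$ is empty. Thus two blocks already give an algebra which has a totally stable stability function, by Theorem \ref{thm:classification}, and no totally stable central charge.
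\end{example}

\section{Proof of the universality theorem}\label{sec:universality}

By Propositions \ref{prop:glue} and \ref{prop:directed}, it remains to study the spaces $R(\Sigma)$. We now write $p$ both for an element of $T$ and for its value in a realization.

\subsection{Linear inequalities}
We say that an inequality on a chain of $T$ can be \emph{imposed} if the system can be enlarged, without new order relations among the old elements, so that its new realization space collapses onto the part of the old one where the inequality holds. In each chain, $g_1,g_2,\dots$ denote the successive gaps.

\begin{lemma}\label{lem:impose}
On a chain of five elements we can impose
\begin{equation}\label{eq:five}
g_1g_3^2>g_2g_4(g_1+g_2).
\end{equation}
On a chain of three elements we can impose $g_1>g_2$, and we can impose $g_1<g_2$.
\end{lemma}
\begin{proof}
Extend a chain of five by a new element at the top, and list the resulting chain. The ratio $g_5/(g_4+g_5)$ increases from $0$ to $1$ as $g_5$ grows. So forgetting the new element turns \eqref{eq:quartic} into \eqref{eq:five}. In the same way, extending a chain of four at both ends imposes
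\begin{equation}\label{eq:four}
g_2^2>g_1g_3.
\end{equation}

Given $x<y<z$, add new elements $a<b<x$, and let $h_1,\dots,h_4$ be the gaps of $a<b<x<y<z$. Impose \eqref{eq:four} on $a<b<x<y$, and impose \eqref{eq:five} on the whole chain. These say
\[
h_1<\frac{h_2^2}{h_3}\qquad\text{and}\qquad \frac{h_1}{h_1+h_2}>\frac{h_2h_4}{h_3^2}.
\]
The possible values of $h_1$ form an interval, which is nonempty exactly when $h_3^2>h_4(h_2+h_3)$. The possible values of $h_2>0$ then form an interval, which is nonempty exactly when $h_3>h_4$. This imposes $y-x>z-y$. The opposite inequality follows since \eqref{eq:quartic} is invariant under reversing the order.
\end{proof}

\begin{definition}
An open set $D\subseteq(0,1)^n$ is \emph{representable} if there is a system with the following two properties.
\begin{itemize}
\item It has distinguished elements $\zero<\one$ and pairwise incomparable \emph{variables} $x_1,\dots,x_n$ lying between them.
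\item The space of realizations with $\zero=0$ and $\one=1$ collapses onto $D$ under projection to the variables.
\end{itemize}
An inequality is \emph{representable} if its solution set in the open unit cube is.
\end{definition}

Since \eqref{eq:quartic} is invariant under translations and positive dilations, $R(\Sigma)$ is then homotopy equivalent to $D$.

Representability is preserved when we forget variables with convex fibers. It is also preserved by conjunctions of conditions on possibly overlapping or repeated variables. For this, glue the systems along their distinguished elements. In any one of the systems, a strict order relation between distinguished elements moves strictly to the right in the list $\zero$, variables, $\one$. So gluing creates neither cycles nor relations among variables. The required collapse is a pullback of the product of the given ones.

\begin{lemma}\label{lem:linear}
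Every strict affine inequality with rational coefficients is representable.
\end{lemma}
\begin{proof}
Put $m(x,y)=(x+y+1)/4$. We first represent $z>m(x,y)$, where each of $x,y$ is a variable or one of the constants $0,1$. Add elements $x',y',z'$ with the order relations
\[
\zero<x'<x,\qquad y<y'<\one,\qquad x'<z'<y',\qquad z'<z.
\]
By Lemma \ref{lem:impose} we can impose
\[
x'>\frac{x}{2},\qquad y'>\frac{1+y}{2},\qquad z'>\frac{x'+y'}{2}.
\]
(If $x$ is the constant $0$, take $x'=\zero$ instead. If $y$ is the constant $1$, take $y'=\one$ instead.) The variables remain incomparable. The conditions on $(x',y',z')$ are linear, and they can be met exactly when $z>m(x,y)$. Reversing the three imposed inequalities and the relation $z'<z$ represents $z<m(x,y)$.

After clearing denominators and moving negative terms across, any strict rational affine inequality has the form
\begin{equation}\label{eq:sums}
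a_1+\dots+a_{2^k}<b_1+\dots+b_{2^k}\qquad(k\geq1),
\end{equation}
where each term is a variable, $0$ or $1$. Place the $a_j$ at the leaves of a complete binary tree and apply $m$ at each internal node. The value at the root is $4^{-k}\sum a_j$ plus a constant depending only on $k$. Do the same for the $b_j$.

Now introduce a variable for each internal node of the two trees, using one variable for both roots. In the first tree, require each variable to be greater than $m$ of its children. In the second, require it to be less. These conditions are linear. Since $m$ is increasing and maps $[0,1]^2$ into $[1/4,3/4]$, they can be met exactly when \eqref{eq:sums} holds.
\end{proof}

\subsection{Polynomial inequalities}

\begin{lemma}\label{lem:squares}
The inequalities $z>x^2$ and $z<x^2$ are representable.
\end{lemma}
\begin{proof}
Let $\lambda_1,\dots,\lambda_4$ be rational affine functions of $(x,z)$ mapping $(0,1)^2$ into $(0,1/4)$. Introduce variables $y_1,\dots,y_4$, and put $g_j=y_j-y_{j-1}$ with $y_0=0$. By Lemma \ref{lem:linear}, we can represent
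\[
0<g_1<\lambda_1,\qquad \lambda_2<g_2<\tfrac14,\qquad 0<g_3<\lambda_3,\qquad \lambda_4<g_4<\tfrac14.
\]
Add the relations $y_1<\dots<y_4$ to the poset. As all six variables were pairwise incomparable, this creates no cycle and leaves $x$ and $z$ incomparable. Then impose \eqref{eq:five} on $\zero<y_1<\dots<y_4$.

The ratio of the left side of \eqref{eq:five} to the right side is increasing in $g_1,g_3$ and decreasing in $g_2,g_4$. So we may forget the $g_j$ one at a time, and each is replaced by $\lambda_j$. Thus
\[
\lambda_1\lambda_3^2>\lambda_2\lambda_4(\lambda_1+\lambda_2)
\]
is representable. For $8\lambda=(z,\,x,\,1+x,\,1+x)$ this is $z>x^2$. For $8\lambda=(1,\,1,\,x,\,z/2)$ it is $z<x^2$.
\end{proof}

\begin{proposition}\label{prop:polynomial}
Every strict polynomial inequality with rational coefficients is representable.
\end{proposition}
\begin{proof}
Introduce variables $a,b,c,d$ subject to
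\[
a>\frac{x+y}{2},\qquad b>a^2,\qquad c<x^2,\qquad d<y^2,\qquad z>2b-\frac{c+d}{2}.
\]
Forgetting first $(b,c,d)$ and then $a$ leaves $z>xy$. Reversing all five inequalities gives $z<xy$.

Let $M$ be a nonconstant monomial. Forgetting $y$ from $y>M$ and $z>xy$ leaves $z>xM$, and similarly with the inequalities reversed. By induction on the degree, $z>M$ and $z<M$ are representable for all such $M$.

Finally, consider $c_0+\sum_M c_MM>0$ with all $c_M\neq0$. Introduce variables $y_M$, and require $y_M<M$ if $c_M>0$ and $y_M>M$ if $c_M<0$. Require also $c_0+\sum_M c_My_M>0$. Forgetting the $y_M$ leaves the given inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universality}]
(1) By Proposition \ref{prop:polynomial}, the given set is represented by a system $\Sigma$. By Propositions \ref{prop:glue} and \ref{prop:directed}, the algebra $A(\Sigma)$ has the required properties.

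Let $K$ be a finite simplicial complex. Embed it as a subcomplex of the simplex $\Delta\subset\RR^n$ spanned by the origin and the standard basis, with barycentric coordinates $b_0,\dots,b_n$. Then $K$ is the zero set in $\Delta$ of the nonnegative function $f=\sum_{\sigma\notin K}\prod_{i\in\sigma}b_i$, where $\sigma$ runs over the nonempty faces of $\Delta$ outside $K$. By semialgebraic triviality \cite[\S9.3]{BCR}, the neighborhood $\{x\in\Delta\mid f(x)<\varepsilon\}$ is homotopy equivalent to $K$ for small rational $\varepsilon>0$. This neighborhood is a manifold with boundary, so it is homotopy equivalent to its interior. The interior is a set of the form in (1).

(2) By Proposition \ref{prop:criterion}, $\TS(A)$ is defined by two quadratic inequalities per arrow, together with positivity of the masses. These can be written down in polynomial time, so the problem lies in $\exists\RR$.

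For hardness we use realizability of simple order types. The input is a sign for each triple $i<j<k$ in $\{1,\dots,n\}$, and the question is whether there are $n$ points in the plane whose triples have these orientations. This problem is $\exists\RR$-complete \cite{Mnev,Shor}; see \cite{Matousek} for a full account. We may assume that the points lie in $(0,1)^2$. Each sign then prescribes one of two fixed polynomial inequalities in six variables. Fix systems representing these two inequalities, and glue one copy for each triple. This produces, in polynomial time, an algebra $A(\Sigma)\in\mathcal{D}$ such that $\TS(A(\Sigma))\neq\varnothing$ exactly when the order type is realizable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:consequences}]
(1) Glue systems representing the $n$ inequalities $x_1<x_2,\ \dots,\ x_{n-1}<x_n,\ x_n<x_1$. The resulting algebra $A$ has $\TS(A)=\varnothing$. Let $A_j$ be its quotient by all vertices of the blocks coming from the $j$th inequality. Then $A_j$ is an algebra $A(\Sigma_j)$, where $\Sigma_j$ has the same poset and omits the corresponding chains.

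The other $n-1$ inequalities have a common solution. The remaining elements of the $j$th system are subject only to order relations, and these can be satisfied because the variables are incomparable. So $R(\Sigma_j)$ and $\TS(A_j)$ are nonempty. A quotient of $A$ with fewer than $n$ simple modules is a quotient of some $A_j$, and total stability passes to quotient algebras.

(2) Glue systems representing $x_1<1/2$ and $x_{j+1}<x_j^2$ for $1\leq j<n$. The algebra has $O(n)$ vertices and $\TS(A)\neq\varnothing$. Suppose that a point of $\TS(A)$ has integer coordinates of absolute value at most $h$. Then distinct slopes of vertices differ by at least $h^{-2}$ and at most $2h$. By Proposition \ref{prop:glue},
\[
\frac{1}{2h^3}\leq\frac{\mu(x_n)-\mu(\zero)}{\mu(\one)-\mu(\zero)}<2^{-2^{n-1}}.\qedhere
\]
\end{proof}

\section{Proof of the theorem on tree algebras}\label{sec:tree}

Let $A$ be given by the quiver
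\[
\begin{tikzcd}[column sep=1.6em,row sep=1.6em]
 & & c\ar[d] & & & & c' & & \\
a\ar[r] & b\ar[r] & 5\ar[r] & 4\ar[r] & 3\ar[r] & 2\ar[r] & 1\ar[u]\ar[r] & b'\ar[r] & a'
\end{tikzcd}
\]
where the four paths from $b$ or $c$ to $b'$ or $c'$ are zero. Let $L$ be the full subquiver on $1,\dots,5$. Let $Q^+$ be the full subquiver on $L$ and $a,b,c$, and let $Q^-$ be the full subquiver on $L$ and $a',b',c'$. Both $Q^+$ and $Q^-$ have type $\mathbb{E}_8$. Gluings of this kind were studied by Vaso \cite{Vaso}.

Write dimension vectors of $Q^+$ as $d=(d_1,\dots,d_5;d_a,d_b,d_c)$, and put $s=d_5-d_a-d_c$. The inverse Auslander--Reiten translation of $Q^+$ acts on non-injective indecomposables through the inverse Coxeter transformation
\begin{equation}\label{eq:coxeter}
d\mapsto(s,\ d_1+s,\ d_2+s,\ d_3+s,\ d_4+s;\ d_b-d_a,\ d_5-d_a,\ d_5-d_c).
\end{equation}

\begin{lemma}\label{lem:treedirected}
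The algebra $A$ is representation-directed.
\end{lemma}
\begin{proof}
Let $M$ be a module. For $1\leq i\leq5$, let $K_i\subseteq M_i$ consist of the vectors killed by both paths from $i$ to $b'$ and $c'$. These spaces form a subrepresentation $K$ of $M|_L$. All maps in $(M|_L)/K$ are injective, so it is a projective representation of $L$, and $K$ has a complement $K'$. By the relations, $M_b$ and $M_c$ map into $K_5$. So $M$ is the direct sum of a representation of $Q^+$ extending $K$ and a representation of $Q^-$ extending $K'$. Thus each indecomposable is a representation of $Q^+$ or of $Q^-$.

The indecomposables supported on $L$ are closed under predecessors in the Auslander--Reiten quiver of $Q^+$. Indeed, those supported at $1$ are projective, and \eqref{eq:coxeter} shows that the translate of each of the others is again supported on $L$. Let $X$ be an indecomposable representation of $Q^+$ not supported on $L$. Then $X$ has no nonzero map to a representation of $L$. Considering images, it has none to a representation of $Q^-$ either. So a cycle of indecomposables would lie entirely in $\rep Q^+$ or entirely in $\rep Q^-$. This is impossible for Dynkin quivers.
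\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
By Lemma \ref{lem:treedirected}, it remains to show that $\TS(A)=\varnothing$. Let $N_j=\tau^{1-j}S_1$ in $\rep Q^+$. By \eqref{eq:coxeter}, $N_j=S_j$ for $j\leq5$, and the remaining dimension vectors are as follows.
\[
\begin{array}{c|ccccc}
j&6&7&8&9&10\\ \hline
\ddim N_j&11111;011&01111;110&00111;001&00011;010&11112;111
\end{array}
\]
\[
\begin{array}{c|ccccc}
j&11&12&13&14&15\\ \hline
\ddim N_j&01111;011&00111;110&00011;001&00001;010&11111;111
\end{array}
\]
We read off the following relation, which can also be deduced from the polygon relations of \cite{QZ}:
\begin{equation}\label{eq:delta}
\delta:=\ddim N_4+\ddim N_5-\ddim N_1-\ddim N_2=\ddim N_{12}+\ddim N_{13}-\ddim N_{15}.
\end{equation}

Suppose that $(w,r)\in\TS(A)$, and put $\theta_t=t\,r-w$. Then $\theta_t(M)$ has the sign of $t-\mu(M)$. By Lemma \ref{lem:monotone} we have $\mu(N_1)<\dots<\mu(N_{15})$. The first expression in \eqref{eq:delta} gives $\theta_t(\delta)<0$ at $t=\mu(N_3)$. The second gives $\theta_t(\delta)>0$ at the larger value $t=\mu(N_{14})$. Hence $r(\delta)>0$, that is,
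\begin{equation}\label{eq:mass}
r(S_4)+r(S_5)>r(S_1)+r(S_2).
\end{equation}
By vector space duality, $(-w,r)$ is totally stable on $(Q^-)^{\mathrm{op}}$. This quiver is isomorphic to $Q^+$ by a map sending $i$ to $6-i$ for $1\leq i\leq5$. So the same argument gives the inequality opposite to \eqref{eq:mass}, a contradiction.
\end{proof}

\end{document}
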